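# Beyond the Evans–Schulman bound: how many neighbours does a noisy automaton need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Schulman showed that a network of $d$-input gates with noise rate $\varepsilon$ forgets its initial state if $d(1-2\varepsilon)^2<1$. Majority voting remembers a bit once this quantity exceeds $\pi/2+o(1)$. We show that the Evans–Schulman bound is never tight for cellular automata or layered circuits: for all $d\ge2$, all wirings and all gates, the constant $1$ can be replaced by a larger absolute constant. When the noise acts on wires, we determine the threshold asymptotically. It is $\pi/2$, so no wiring and no choice of gates beats majority voting to leading order. The same holds for noisy cells with monotone gates on graphs with few parallel paths of length two. We also settle the two open questions of McCann and Pippenger on fault rates near $1/2$.

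## 1. Introduction

### The model

A *network of degree $d$* has countable layers $V_0,V_1,\dots$ of cells. Each $v\in V_{t+1}$ has a set $N(v)\subset V_t$ of at most $d$ neighbours and a gate $f_v:\{\pm1\}^{N(v)}\to\{\pm1\}$. Fan-out is unrestricted. Every layered circuit is such a network. So is the space-time diagram of every binary cellular automaton of degree $d$, on any graph and with any rules.

The values $X^0\in\{\pm1\}^{V_0}$ are given. Below, the $\zeta$'s are independent signs, equal to $-1$ with probability $\varepsilon\in(0,1/2)$. Put $\theta=1-2\varepsilon$.

* **Cell noise** (the model of [vN, ES1, MP]): $X_v=f_v((Y_u)_{u\in N(v)})$, where $Y_u=\zeta_uX_u$ is the state of cell $u$.
* **Wire noise** (the model of [MMP]): $X_v=f_v((\zeta_{uv}X_u)_{u\in N(v)})$.

The network *forgets* if there are $\lambda<1$ and constants $C_k$ with the following property. For every finite $A\subset V_t$, the laws of $X_A$ under any two initial conditions are within $C_{|A|}\lambda^t$ in total variation. An automaton that forgets is ergodic and cannot remember a bit.

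### Previous results

Improving on Pippenger [Pi] and Feder [Fe], Evans and Schulman [ES1] proved forgetting when $d\theta^2<1$. Conversely, for odd $d$, majority voting on the directed $d$-ary tree remembers a bit when $\theta L_d>1$, where
$$L_d=d\,2^{1-d}\binom{d-1}{(d-1)/2}\sim\sqrt{2d/\pi}.$$
On this tree the two noise models coincide. For *formulas*, where the inputs of a gate are independent, this threshold is optimal [HW, ES2]. Unger [Un] proved the corresponding result for $d=2$ and conjectured that it extends to circuits.

For general networks, the critical value of $d\theta^2$ was thus known to lie between $1$ and $\pi/2+o(1)$. To my knowledge the lower end has never been improved; see, for example, [SWH, Table 1]. For wire noise, Makur, Mossel and Polyanskiy [MMP] found the threshold of majority gates on random graphs. They also gave a partial converse on those graphs, for decoders that see a single vertex.

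McCann and Pippenger [MP] studied fault rates $\varepsilon=1/2-\xi$. Besides purely probabilistic faults (cell noise), they considered *adversarial* faults, where an adversary chooses the state of a faulty cell. They also considered *combined* faults, where some cells, chosen independently, are faulty forever. They showed that degree $O(\xi^{-2}\log(1/\xi))$ suffices on trees and hyperbolic tessellations, and deduced from [ES1] that $1/(4\xi^2)$ is necessary. They asked about the logarithmic gap, and whether Euclidean automata can tolerate fault rates near $1/2$ at all.

### New results

**Theorem 1.** *There is an absolute constant $\kappa>1$ such that, with cell noise, every network of degree $d\ge2$ with $d\theta^2\le\kappa$ forgets. For all large $d$ one can take $\kappa=1.05$.*

**Theorem 2.** *For every $c<\pi/2$ there are $d_0,\eta>0$ such that a network of degree $d\ge d_0$ with $d\theta^2\le c$ forgets, with $C_k=O(k)$, in each of the following cases:*

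*(a) wire noise, with arbitrary gates and arbitrary wiring;*

*(b) cell noise, with monotone gates, if any two cells are joined by at most $\eta d/\log d$ directed paths of length two.*

The majority tree shows that $\pi/2$ is optimal in both cases. Since $C_k=O(k)$, even a decoder that sees a whole layer fails if the layers grow subexponentially.

As in [MP], an automaton *tolerates* a type of fault if, started from either constant configuration, each cell at each time is wrong with probability at most some fixed $\delta<1/2$.

**Theorem 3.** *Let the fault rate be $1/2-\xi$, with $\xi\to0$.*

*(a) The least degree of an automaton tolerating adversarial faults, transient or combined, is $(\frac12+o(1))\,\xi^{-2}\ln(1/\xi)$.*

*(b) There are translation-invariant monotone automata on $\mathbb Z^2$ that tolerate probabilistic transient faults with degree $O(\xi^{-2})$, and adversarial transient faults with degree $O(\xi^{-2}\log(1/\xi))$. On $\mathbb Z^3$ the latter degree suffices for adversarial combined faults.*

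Thus the logarithm is needed for adversarial faults and not for probabilistic ones, and Euclidean lattices attain the optimal order in both models. For monotone automata with combined faults, two dimensions do not suffice [Mc].

I do not obtain the sharp constant for cell noise with unrestricted gates and wiring; asymptotically it now lies in $[1.05,\pi/2]$. The proofs also use layering, which is automatic for cellular automata but not for general circuits.

Sections 2–4 prove Theorem 1. Sections 5 and 6 are independent of them.

## 2. Estimators

We recast the Evans–Schulman argument as a sampling scheme, dual to the erasure-channel proof of Polyanskiy and Wu [PW]. We then save samples in two ways. A noisy bit shared by several gates is paid for only once. A noisy bit used by one gate is seen only through a one-bit output, and that output is cheaper to estimate than the inputs.

Identify functions on a cube with multilinear polynomials, and write $x_S=\prod_{i\in S}x_i$ inside such polynomials. If $U$ has independent real coordinates, expanding around the mean gives
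$$\mathbb E\varphi(U)=\varphi(\mathbb EU),\qquad \mathbb E\varphi(U)^2=\sum_S\big(\partial_S\varphi(\mathbb EU)\big)^2\prod_{i\in S}\operatorname{Var}U_i. \tag{1}$$

Fix a layer with values $x$. Under $\mathbb P_x$ the $Y_i$ are independent with means $\theta x_i$. For $0<\rho\le1$ put
$$p_\rho=\frac{\theta^2}{\theta^2+\rho(1-\theta^2)}\le\frac{\theta^2}{\rho}.$$
To *sample $i$ at ratio $\rho$* means: with probability $p_\rho$, read $x_i$ and set $Z_i=\theta x_i/p_\rho$; otherwise set $Z_i=0$. Different cells are sampled independently. Then $\mathbb EZ_i=\mathbb E_xY_i$ and $\operatorname{Var}Z_i=\rho\operatorname{Var}Y_i$.

An *estimator* for a gate $f$ tosses coins, reads $x$ on a set determined by the coins alone, and outputs a real number $z$ such that
$$\mathbb Ez=f(\theta x),\qquad \mathbb Ez^2\le1\qquad\text{for all }x .$$
So $z$ has the same mean as $f(Y)$ and no larger variance. By (1), sampling every input at ratio 1 and returning $f(Z)$ gives an estimator. We call it the *standard* one. It reads each input with probability $\theta^2$.

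**Lemma 4.** *Let $s>1$ and $0<\lambda<1$. Suppose that for every $t$, every finite $A\subset V_{t+1}$ and every $g:\{\pm1\}^A\to\mathbb R$ there is a finite list of weights $\nu_\alpha>0$, finite sets $B_\alpha\subset V_t$ and functions $G_\alpha$ of the coordinates in $B_\alpha$, such that for all $x$:*

1. $\sum\nu_\alpha G_\alpha(x)=\mathbb E_x\,g(X_A)$;
2. $\sum\nu_\alpha G_\alpha(x)^2\le\mathbb E_x\,g(X_A)^2$;
3. $\sum\nu_\alpha\ge1$ *and* $\sum\nu_\alpha s^{|B_\alpha|}\le(1+\lambda(s-1))^{|A|}$.

*Then the network forgets.*

*Proof.* Condition 3 and convexity give $\sum\nu_\alpha(s^{|B_\alpha|}-1)\le\lambda(s^{|A|}-1)$. Start with $A\subset V_t$ and $|g|\le1$, and apply the hypothesis repeatedly, multiplying weights. We get a list on $V_0$ with
$$\sum\nu_\alpha G_\alpha(x)=\mathbb E[g\mid X^0=x],\qquad \sum\nu_\alpha G_\alpha(x)^2\le1,\qquad \sum_{B_\alpha\ne\emptyset}\nu_\alpha\le\lambda^t\,\frac{s^{|A|}-1}{s-1}.$$
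Terms with $B_\alpha=\emptyset$ do not depend on $x$. By Cauchy–Schwarz, the other terms sum to $O_{|A|}(\lambda^{t/2})$. ∎

Now fix $A$ and $g$, and let $k=|A|$. Let $W$ be the set of cells that are neighbours of at least two cells of $A$. Let $P_j=N(j)\setminus W$ be the *private* inputs of $j\in A$. Then
$$2|W|+\sum_{j\in A}|P_j|\le dk. \tag{2}$$

For $w\in\{\pm1\}^W$, let $f_j^w$ be the gate on $P_j$ obtained by fixing the shared inputs to $w$. Given $Y_W=w$, the outputs $X_j$ are independent. Take independent estimators $z_j^w$ for the gates $f_j^w$, and put $\Gamma(w)=g((z_j^w)_{j\in A})$. By (1),
$$\mathbb E\,\Gamma(w)=\mathbb E_x[g\mid Y_W=w],\qquad \mathbb E\,\Gamma(w)^2\le\mathbb E_x[g^2\mid Y_W=w]. \tag{3}$$

Suppose the same coins and read sets serve for all $w$. Then we may sample $W$ at ratio 1 and evaluate the multilinear extension of $\Gamma$ at $Z_W$. By (1) and (3), this gives a list satisfying conditions 1 and 2, whose weights are the probabilities of the coin outcomes.

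## 3. A strict improvement for each degree

**Lemma 5.** *For each $d\ge2$ there is $\eta>0$ such that, if $|\theta-d^{-1/2}|\le\eta$, every $d$-input gate has an estimator reading at most $1-\eta$ bits on average.*

*Proof.* There are finitely many gates, and constant gates are trivial. Fix a nonconstant $f=\sum_S\hat f(S)x_S$, and first take $\theta=d^{-1/2}$.

Describe a scheme by probabilities $p_B>0$ and functions $u_B$ of the coordinates in $B$, for $B\subset[d]$. With probability $p_B$ it reads $B$ and outputs $z_B=u_B/p_B$. Impose the linear constraints $\sum p_B=1$ and $\sum u_B(x)=f(\theta x)$. The second moments and the cost are
$$Q_x=\sum_Bu_B(x)^2/p_B,\qquad K=\sum_Bp_B|B|.$$
The standard estimator has $z_B=\sum_{S\subset B}\hat f(S)\theta^{-|S|}x_S$, with $K=1$ and $Q_x=1$ for every $x$.

It suffices to find a direction, respecting the constraints, in which $K$ and all the $Q_x$ have negative derivative. Indeed, the resulting strict inequalities survive a small change of $\theta$, which can be absorbed in $u_{[d]}$.

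Suppose there is no such direction. By Gordan's theorem of the alternative, some nontrivial nonnegative combination $\sum\mu_xQ_x+bK$ is stationary under the constraints. Since $K$ is linear and nonconstant, $\mu\ne0$. Normalize $\mu$ to a probability measure. Varying the $p_B$, and moving a function of the coordinates in $B'$ from $u_B$ to $u_{B'}$, gives
$$\mathbb E_\mu z_B^2=z_\emptyset^2+b|B|,\qquad \mathbb E_\mu[z_B\mid (x_i)_{i\in B'}]=z_{B'}\quad(B'\subset B). \tag{4}$$

If $b=0$, then $z_B=z_\emptyset$ almost surely for all $B$. Since $Q_x=1$, we get $\hat f(\emptyset)^2=1$, so $f$ is constant. Hence $b>0$. For singletons, (4) then gives $\hat f(i)\ne0$, $\mathbb E_\mu x_i=0$ and $\hat f(i)^2=b\theta^2$.

We claim that $\mathbb E_\mu x_B=0$ and $\hat f(B)=0$ whenever $|B|\ge2$, by induction on $|B|$. Pick $i\in B$ and put $B'=B\setminus\{i\}$. By the inductive hypothesis, the coordinates in $B'$ are uniform under $\mu$, the conditional mean of $x_i$ given them is $x_{B'}\,\mathbb E_\mu x_B$, and
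$$z_B-z_{B'}=x_i\big(\hat f(i)\theta^{-1}+\hat f(B)\theta^{-|B|}x_{B'}\big).$$
This has conditional mean zero by (4), and the bracket does not vanish identically. So $\mathbb E_\mu x_B=0$. Its second moment is $b+\hat f(B)^2\theta^{-2|B|}$, and equals $b$ by (4). So $\hat f(B)=0$.

Thus $f$ is affine with $d\ge2$ nonzero linear coefficients. It then takes at least three values, a contradiction. ∎

In the construction of Section 2, use Lemma 5 for each gate with $|P_j|=d$; such a gate does not depend on $w$. Use the standard estimator for the other gates. Charge each shared cell half to each of two gates that read it. A gate with $|P_j|<d$ is then charged at most $\theta^2(d-\frac12)$ expected reads.

So for $\theta$ close enough to $d^{-1/2}$, the total read set $B$ has $\mathbb E|B|\le\lambda_1k$ with $\lambda_1<1$. For smaller $\theta$, standard estimators alone give this. Since $|B|$ is a sum of independent variables in $[0,d]$,
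$$\mathbb Es^{|B|}\le\exp\big(\lambda_1k(s^d-1)/d\big).$$
Condition 3 follows for $\lambda\in(\lambda_1,1)$ and $s$ close to 1.

Therefore, for each $d\ge2$ there is $\kappa_d>1$ such that $d\theta^2\le\kappa_d$ implies forgetting. To finish Theorem 1, it remains to obtain $1.05$ for large $d$.

## 4. Large degree

Throughout this section $d$ is large and $d\theta^2\le1.05$. In particular, each value of each $Y_i$ has probability at least $1/4$. Put
$$\hat\varphi_x(S)=(1-\theta^2)^{|S|/2}\partial_S\varphi(\theta x),\qquad \operatorname{Stab}_\rho\varphi=\sum_S\rho^{|S|}\hat\varphi_x(S)^2 .$$
We use two known facts, with norms and means taken under $\mathbb P_x$. Here $\Phi$ is the standard normal distribution function.

**Hypercontractivity** [OD, Ch. 10]. If $r>2$ and $\rho\le4^{2/r-1}/(r-1)$, then $\operatorname{Stab}_\rho\varphi\le\|\varphi\|_{r/(r-1)}^2$.

**Majority Is Stablest** [MOO, Thm. 4.4]. Given $\rho\in(0,1)$ and $\eta>0$, there are $\tau,D>0$ with the following property. Suppose $|\varphi|\le1$ on the cube, $\varphi$ has mean $2\Phi(u)-1$, and $\sum_{S\ni i,\,|S|\le D}\hat\varphi_x(S)^2\le\tau$ for all $i$. Then $\operatorname{Stab}_\rho\varphi\le\Lambda_\rho(u)+\eta$.

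Here $\Lambda_\rho(u)=\mathbb E[\operatorname{sgn}(u-G)\operatorname{sgn}(u-G')]$ for $\rho$-correlated standard normals $G,G'$. The classical formula for it is
$$1-\Lambda_\rho(u)=\frac2\pi\int_0^{\arccos\rho}e^{-u^2/(1+\cos\phi)}\,d\phi. \tag{5}$$

Let $\mathbb P_0$ be the uniform measure. By Cauchy–Schwarz, an event $\mathcal A$ depending on at most $nd$ of the $Y_i$ satisfies
$$\mathbb P_x(\mathcal A)\le(1+\theta^2)^{nd/2}\,\mathbb P_0(\mathcal A)^{1/2}\le2^n\,\mathbb P_0(\mathcal A)^{1/2}. \tag{6}$$

### 4.1 One gate

Fix $\rho=19/20$ and $q=9/10$. The next estimator skips a gate with probability $1-q$ and otherwise oversamples it slightly. Apart from boundedly many coordinates, it costs at most $q/\rho=18/19$ times as much as the standard one.

**Lemma 6.** *There are absolute constants $\sigma\in(0,\rho)$ and $h$ such that, for large $d$, every gate $f$ with at most $d$ inputs has a set $H$ of at most $h$ inputs and a number $a$ with the following property. Sample $H$ at ratio $\sigma$ and the other inputs at ratio $\rho$, and let $\beta$ be an independent Bernoulli$(q)$ variable. Then*
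$$z=a+\frac\beta q\,\big(f(Z)-a\big)$$
*is an estimator for $f$.*

*Proof.* The mean of $z$ is $m=f(\theta x)$. With $R=\mathbb Ef(Z)^2$, the requirement $\mathbb Ez^2\le1$ is equivalent to
$$1-R\ge(1-q)\big[1-m^2+(m-a)^2\big]. \tag{7}$$

*Very biased gates.* Suppose $\mathbb P_0(f=1)\le\delta$. Take $a=-1$ and $H=\emptyset$. By (6), $p:=\mathbb P_x(f=1)\le2\sqrt\delta$. Condition (7) becomes $\operatorname{Stab}_\rho\mathbf 1_{\{f=1\}}\le qp$. Hypercontractivity with $r$ close to 2 bounds the left side by $p^{2-2/r}$. This proves (7) for a small absolute constant $\delta$, which we now fix. The case $\mathbb P_0(f=-1)\le\delta$ is symmetric.

*Other gates.* Take $a=\hat f(\emptyset)=2\Phi(u_0)-1$, and write $m=2\Phi(u)-1$. Then $u_0$ lies in a fixed compact interval.

Pad $f$ to exactly $d$ inputs. The likelihood ratio of $\mathbb P_x$ to $\mathbb P_0$ is increasing in $d^{-1/2}\sum x_iY_i$. This statistic is asymptotically $N(0,1)$ under $\mathbb P_0$ and $N(\theta\sqrt d,1)$ under $\mathbb P_x$. The Neyman–Pearson lemma and the Berry–Esseen theorem therefore give, uniformly in $f$ and $x$,
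$$|u-u_0|\le\sqrt{1.05}+o(1)\le b:=1.025 .$$

Let $\phi_0=\arccos\rho>0.317$ and $\Lambda=\Lambda_\rho(u)$. The integrand in (5) is nonincreasing, and $\Lambda_0(u)=m^2$. Hence
$$1-m^2\le\frac{\pi}{2\phi_0}(1-\Lambda),\qquad \frac2\pi e^{-u^2/(1+\rho)}\le\frac{1-\Lambda}{\phi_0}.$$
Since $(u\pm v)^2\ge u^2/(1+\rho)-v^2/\rho$, integrating the normal density from $u$ to $u_0$ gives
$$(m-a)^2\le\frac2\pi e^{-u^2/(1+\rho)}J^2,\qquad J=\int_0^be^{v^2/(2\rho)}dv\le b\sum_{n\ge0}\frac{0.553^n}{n!\,(2n+1)}<1.26 .$$
As $\pi/2+J^2<3.16$, we conclude that
$$1-\Lambda\ge\frac{0.317}{3.16}\big[1-m^2+(m-a)^2\big].$$
The coefficient exceeds $1-q=0.1$, and $1-m^2$ is bounded away from zero. So there is an absolute $\eta\in(0,\rho)$ such that (7) follows from $R\le\Lambda+2\eta$.

Take $\tau,D$ from Majority Is Stablest for this $\eta$. By Cauchy–Schwarz and $(1+4\theta^2)^d\le e^5$,
$$\hat f_x(S)^2\le e^5\sum_{U\supset S}4^{|S|-|U|}\hat f(U)^2 .$$
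Therefore, for every $x$,
$$\sum_{S\ni i,\ |S|\le D}\hat f_x(S)^2\le I_i:=e^54^D\sum_{U\ni i}2^{-|U|}\hat f(U)^2 .$$
Since $\sum_iI_i\le e^54^D$, the set $H=\{i:I_i>\tau\}$ has at most $h=e^54^D/\tau$ elements. It does not depend on $x$.

Let $\bar f$ be $f$ averaged over the coordinates in $H$ under $\mathbb P_x$. It has mean $m$ and satisfies the hypotheses of Majority Is Stablest. With $\sigma=\eta$, formula (1) gives $R\le\operatorname{Stab}_\rho\bar f+\sigma\le\Lambda+2\eta$. ∎

### 4.2 Shared inputs that act as addresses

Apply Lemma 6 to each $f_j^w$. The difficulty is that its exceptional set $H_j^w\subset P_j$ depends on $w$, whereas read sets must be chosen in advance. We guess the exceptional reads, and use hypercontractivity to pay for the guess.

Let $\omega$ consist of the coins $\beta_j$ and a *base set*, containing each private cell independently with probability $p_\rho$. Base cells in $P_j$ are read only if $\beta_j=1$. The law of $\omega$ does not depend on $w$.

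Put $H^w=\bigcup_jH_j^w$. Sampling $H^w$ at ratio $\sigma$ amounts to adding to the base set an independent set $T$ with law
$$\mu_w(T)=\mathbf 1_{\{T\subset H^w\}}\,\gamma^{|T|}(1-\gamma)^{|H^w|-|T|},$$
where $1-p_\sigma=(1-p_\rho)(1-\gamma)$. Note that $\gamma\le\theta^2/\sigma$.

Write $\Gamma_{\omega,T}(w)$ for the resulting value of $\Gamma(w)$, and set it to zero if $T\not\subset H^w$. Define
$$\varphi_{\omega,T}(w)=\mu_w(T)\,\Gamma_{\omega,T}(w).$$
This function vanishes outside the event $\mathcal A_T=\{w:T\subset H^w\}$. That event depends only on the set $W_T$ of shared inputs of gates $j$ with $P_j\cap T\ne\emptyset$, and $|W_T|\le d|T|$. Put
$$\ell_T=\mathbb P_0(\mathcal A_T),\qquad \nu(T)=(2\gamma)^{|T|}\ell_T^{1/4}.$$

Our list is as follows. For each $T$ with $\ell_T>0$, draw $\omega$, sample $W_T$ at ratio $1/6$, and sample $W\setminus W_T$ at ratio 1. Give each outcome the weight $\nu(T)$ times its probability, and the function
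$$G=\varphi_{\omega,T}(Z_W)/\nu(T).$$
Its set $B$ consists of $T$ and all cells read.

*Condition 1* follows from (1) and (3), since $\nu(T)$ cancels.

*Condition 2.* Fix $\omega$ and $T$, and write $\varphi=\varphi_{\omega,T}$. By (1), $\mathbb E\varphi(Z_W)^2$ is the average, over $Y_{W\setminus W_T}$, of $\operatorname{Stab}_{1/6}\varphi$ in the remaining variables. Hypercontractivity with $r=4$, Hölder's inequality and (6) give
$$\mathbb E\varphi(Z_W)^2\le\mathbb P_x(\mathcal A_T)^{1/2}\,\mathbb E_x\varphi(Y_W)^2\le\nu(T)\,\mathbb E_x\big[\mu_{Y_W}(T)\,\Gamma_{\omega,T}(Y_W)^2\big].$$
The last step also uses $\mu_w(T)\le\gamma^{|T|}$. Divide by $\nu(T)$, sum over $T$, average over $\omega$, and apply (3).

*Condition 3.* The total weight is at least $\nu(\emptyset)=1$. For $1<s\le2$ and fixed $T$, with $C=2e^7$,
$$\mathbb Es^{|B|}\le C^{|T|}\,e^{(s-1)\theta^2|W|}\prod_j\Big[1+q\big(e^{(s-1)\theta^2|P_j|/\rho}-1\big)\Big].$$
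Use $e^y-1\le ye^y$, inequality (2), and $1.05\cdot\frac{18}{19}<0.995$. This gives
$$\mathbb Es^{|B|}\le C^{|T|}\exp\big(0.995\,(s-1)e^{2(s-1)}k\big).$$

Group the sets $T$ by the numbers $n_j=|T\cap P_j|$, and let $n=\sum n_j$. A group has at most $d^n$ members. For each $w$, at most $h^n$ of them lie in $H^w$, so $\sum\ell_T\le h^n$ over the group. By Hölder's inequality, $\sum\ell_T^{1/4}\le(d^{3/4}h^{1/4})^n$. Since $\gamma=O(1/d)$,
$$\sum_T\nu(T)C^{|T|}\le\big(1-2C\gamma d^{3/4}h^{1/4}\big)^{-k}=\big(1+O(d^{-1/4})\big)^k .$$
Fix $s$ close to 1 and then take $d$ large. Condition 3 holds with $\lambda=0.999$. This completes the proof of Theorem 1. ∎

## 5. The sharp constant: proof of Theorem 2

We verify a many-step Dobrushin contraction, a type of criterion that appears in [MS]. The point is that along any path of influence, the network looks nearly deterministic, and the deterministic dynamics contracts. In this section $C$ denotes absolute constants, and $d\theta^2\le c<\pi/2$.

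### Step 1: the mean dynamics contracts

For $\mu\in[-1,1]^{V_t}$ put $m_j(\mu)=f_j(\theta\mu)$. Let $Y$ have independent $\pm1$ coordinates with means $\theta\mu_i$, and pad $f_j$ to $d$ inputs. Then
$$\partial_im_j(\mu)=\theta\,\mathbb E[f_j(Y)\chi_i],\qquad \chi_i=\frac{Y_i-\theta\mu_i}{1-\theta^2\mu_i^2}.$$
The $\chi_i$ are independent, centred and bounded, with variance $1+O(1/d)$. For suitable signs, the central limit theorem gives, uniformly in the gate and in $\mu$,
$$\sum_i|\partial_im_j(\mu)|\le\theta\,\mathbb E\Big|\sum_i\pm\chi_i\Big|\le\sqrt{2c/\pi}+o(1)\le\lambda \tag{8}$$
for a fixed $\lambda\in(0,1)$ and all large $d$. So $m$ contracts the supremum norm by $\lambda$.

### Step 2: smooth polynomials

Call $\varphi=\sum_{U\subset N(v)}a_U\theta^{|U|}x_U$ *smooth at $v$* if $\sum a_U^2/(|U|+1)\le1$. Cauchy–Schwarz gives $\sum(|U|+1)|a_U|\theta^{|U|}\le C$. Hence, on the solid cube,
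$$|\varphi|\le C,\qquad|\varphi(x)-\varphi(x')|\le\sum_l\alpha_l|x_l-x'_l|, \tag{9}$$
with constants $\alpha_l\ge0$ depending only on $\varphi$ and satisfying $\sum\alpha_l\le C$.

For $i\in N(j)$ put
$$b_{ij}=\frac1d+\theta\Big(\sum_{S\ni i}\hat f_j(S)^2/|S|\Big)^{1/2}.$$
Then $\sum_ib_{ij}\le3$, and both $m_j$ and $\partial_im_j/b_{ij}$ are smooth at $j$.

Say that a random configuration $X$ is *$R$-close* to a fixed vector $\mu$ in the solid cube if
$$\mathbb E\Big|\sum_{l\in N(v)}y_l(X_l-\mu_l)\Big|\le R\|y\|_2$$
for every cell $v$ of the next layer and every real vector $y$.

**Lemma 7.** *If $X$ is $R$-close to $\mu$ and $\varphi$ is smooth, then $\mathbb E|\varphi(X)-\varphi(\mu)|\le CR\theta$.*

*Proof.* By duality, every random variable $\psi$ with $|\psi|\le1$ satisfies $\sum_{l\in N(v)}\mathbb E[\psi\,(X_l-\mu_l)]^2\le R^2$. Let
$$\psi_U=\operatorname{sgn}\big(\varphi(X)-\varphi(\mu)\big)\int_0^1\prod_{l\in U}\big(\mu_l+u(X_l-\mu_l)\big)\,du .$$
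Integrating the gradient of $\varphi$ along the segment from $\mu$ to $X$,
$$\mathbb E|\varphi(X)-\varphi(\mu)|=\sum_U\sum_{l\notin U}a_{U\cup l}\,\theta^{|U|+1}\,\mathbb E[\psi_U(X_l-\mu_l)]\le R\theta\sum_U\theta^{|U|}\Big(\sum_{l\notin U}a_{U\cup l}^2\Big)^{1/2}.$$
By Cauchy–Schwarz and smoothness, the last sum is at most $\big(\sum_U(|U|+1)(|U|+2)\theta^{2|U|}\big)^{1/2}\le C$. ∎

### Step 3: following one influence

For a function $F$ of finitely many cells of $V_{t+1}$, let $PF(x)=\mathbb E[F(X^{t+1})\mid X^t=x]$. On the cube, $\partial_i$ is half the difference between the values at $x_i=1$ and $x_i=-1$.

**Lemma 8.** *For $i\in N(j)$ and $x\in\{\pm1\}^{V_t}$ there are laws $Q_{ijx}$ on $\{\pm1\}^{V_{t+1}}$ such that, for all $F$,*
$$\partial_iPF(x)=\sum_j\partial_im_j(x)\;\mathbb E_{Q_{ijx}}\partial_jF. \tag{10}$$
*If $|\partial_im_j(x)|\ge d^{-2}$, then $Q_{ijx}$ is $R$-close to $m(x)$, where $R\theta\le C(d^{-1/2}+\sqrt\eta)$.*

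*Proof.* (a) Here $PF(x)=F(m(x))$. Replace $x_i$ by a uniform point of $[-1,1]$ to get $x'$, and then draw independent bits with means $m(x')$. Let $Q_{ijx}$ be the resulting law. The chain rule gives (10). Since $|m_l(x')-m_l(x)|\le2\theta$, we can take $R=1+2\theta\sqrt d$.

(b) Enumerate $V_{t+1}$. Draw $Y$ given $x$. Define $X_l$ by evaluating $f_l$ with $Y_i$ set to $+1$ if $l<j$, and to $-1$ otherwise. Let $\mathcal E$ be the event that $i$ is pivotal for $f_j$, and let $Q_{ijx}$ be the law of $X$ given $\mathcal E$. By monotonicity, $\theta\,\mathbb P(\mathcal E)=\partial_im_j(x)$. Changing $Y_i$ from $-1$ to $+1$ in one gate at a time, and telescoping, gives (10).

Let $r\le\eta d/\log d$ bound the number of paths of length two between two cells. For fixed $v$, each $Y_u$ feeds at most $r$ gates of $N(v)$. Finner's inequality [Fi] says that $\mathbb E\prod g_l\le\prod\|g_l\|_r$ for nonnegative functions of independent variables, when each variable occurs in at most $r$ of them. With Hoeffding's lemma, it shows that $S=\sum_{l\in N(v)}y_l(X_l-\mathbb EX_l)$ satisfies
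$$\mathbb Ee^{uS}\le e^{u^2r\|y\|_2^2/2}\qquad(u\in\mathbb R).$$
Since $\mathbb P(\mathcal E)\ge d^{-2}$, Jensen's inequality gives $\mathbb E[\,|S|\mid\mathcal E\,]\le\sqrt{2r\ln(2d^2)}\,\|y\|_2$. Finally, $\mathbb EX_l=m_l(x)$ except for the at most $r$ gates in $N(v)$ that read $i$. These add at most $2\sqrt r\,\|y\|_2$. So $R\le C\sqrt{r\log d}$. ∎

### Step 4: summing over paths

Fix an integer $K$ and any starting layer, which we renumber as 0. Write $o(1)$ for quantities that tend to zero uniformly as $d\to\infty$ and $\eta\to0$, with $K$ fixed.

For an initial configuration $x$, define $\mu^0=x$ and $\mu^{t+1}=m(\mu^t)$. Define $\bar\mu^t$ in the same way from $\bar\mu^0=0$. By (8), $\|\mu^t-\bar\mu^t\|_\infty\le\lambda^t$.

For a directed path $(i_0,\dots,i_K)$, write $D_t=\partial_{i_t}m_{i_{t+1}}$ and $b_t=b_{i_ti_{t+1}}$. Run the chain $X^0=x$, $X^{t+1}\sim Q_{i_ti_{t+1}X^t}$. Iterating (10),
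$$|\partial_{i_0}P^KF(x)|\le\sum_{\text{paths from }i_0}\mathbb E\Big[\prod_{t<K}|D_t(X^t)|\Big]\,\|\partial_{i_K}F\|_\infty. \tag{11}$$

Modify this chain: whenever $|D_t(X^t)|<d^{-2}$, draw $X^{t+1}$ from the product law with mean $m(X^t)$, which is 1-close to $m(X^t)$. We have $|D_t|\le Cb_t$ always, and $d^{-2}\le b_t/d$. So the modification changes the expectation in (11) by $o(1)\prod b_t$.

For the modified chain, let $e_t$ be the supremum of $\mathbb E|\varphi(X^t)-\varphi(\mu^t)|$ over all smooth $\varphi$ on layer $t$. Then $e_0=0$. Compare $X^{t+1}$ with $m(X^t)$ by Lemmas 7 and 8. Compare $m(X^t)$ with $m(\mu^t)$ by (9), using that each $m_l$ is smooth. This gives $e_{t+1}\le o(1)+Ce_t$, so $e_t=o(1)$ for $t\le K$.

Consequently, for every $x$, the expectation in (11) is at most
$$\prod_{t<K}|D_t(\mu^t)|+o(1)\prod_{t<K}b_t\ \le\ \prod_{t<K}\big(|D_t(\bar\mu^t)|+C\lambda^tb_t\big)+o(1)\prod_{t<K}b_t .$$
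The right side does not depend on $x$. By (8), its sum over all paths ending at a given cell is at most
$$\prod_{t<K}(\lambda+3C\lambda^t)+o(1)\le C_\lambda\lambda^K+o(1).$$
Choose $K$, and then $d_0$ and $\eta$, to make this at most $1/2$.

The seminorm $\Delta(F)=\sum_i\|\partial_iF\|_\infty$ then satisfies $\Delta(P^KF)\le\Delta(F)/2$. Also $\Delta(PF)\le C\Delta(F)$ by (10). The oscillation of a function is at most $2\Delta$, and an indicator depending on $k$ cells has $\Delta\le k/2$. So the total variation distance at time $t$ is $O(k\,2^{-t/K})$. ∎

## 6. The questions of McCann and Pippenger: proof of Theorem 3

Call the output of a cell's transition function, before any fault acts, its *computed value*.

### (a) The optimal adversarial degree

*Lower bound.* At time 1, let the adversary complement every faulty cell. At time 2, let it make every faulty cell wrong. Let $p_\pm$ be the probabilities that the computed value of a given cell is wrong at time 2, under the two initial conditions. Tolerance requires $\varepsilon+(1-\varepsilon)p_\pm<1/2$, so $p_\pm<2\xi$.

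This computed value is a test between two product measures on at most $d$ bits, each bit having mean $\pm2\xi$. Adding bits on which the measures differ can only help, and then majority is an optimal test. With $n\in\{d,d+1\}$ even, we get
$$4\xi>p_++p_-\ge\mathbb P\big(\mathrm{Bin}(n,\varepsilon)\ge n/2\big)\ge1-\Phi\Big(2\xi\sqrt{n/(1-4\xi^2)}\Big).$$
The last step is Slud's inequality [Sl]: for integers $n\varepsilon\le k\le n(1-\varepsilon)$, the binomial tail at $k$ is at least the normal tail with the same mean and variance. Hence $2\xi^2d\ge(1-o(1))\ln(1/\xi)$.

*Upper bound.* As in [MP], use majority voting on the directed $d$-ary tree, with $d$ odd. By monotonicity, the worst adversary makes every faulty cell wrong. The children of a cell are then independent, even with combined faults.

Suppose computed values at some time are wrong with probability at most $p=\xi/\ln(1/\xi)$. By Hoeffding's inequality, at the next time they are wrong with probability at most $e^{-2d(\xi-p)^2}$. This is at most $p$ for a suitable $d=(\frac12+o(1))\xi^{-2}\ln(1/\xi)$. By induction, every state is wrong with probability at most $\varepsilon+p<1/2$.

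### (b) Euclidean automata

Let $n$ be odd and $Q=\{0,\dots,n-1\}^2$. Let $M(z)$ be the majority of the states in the window $z+Q$. Use the rule
$$\text{computed value at }z=\operatorname{Maj}\big(M(z),\,M(z+3ne_1),\,M(z+3ne_2)\big).$$
It is monotone, self-dual and translation-invariant, and has degree $3n^2$.

Partition $\mathbb Z^2$ into blocks $nb+Q$, $b\in\mathbb Z^2$. At a given time, call a block *wrong* if it contains a wrong computed value. Call it *unlucky* if, for some $z$ in the block, more than half of $z+Q$ is faulty. The probability $u$ of being unlucky satisfies
$$u\le n^2e^{-2\xi^2n^2}\qquad\text{and}\qquad u\le\frac{256}{\xi^2n^2}. \tag{12}$$
The first bound is Hoeffding's inequality with a union bound. For the second, each centred window count is a signed sum of four rectangular partial sums $S$ in a $2n\times2n$ square. Doob's inequality, applied in each coordinate, gives $\mathbb E\max S^2\le16n^2$. An unlucky block requires $\max|S|>\xi n^2/4$.

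Let $v_0=0$, $v_1=3e_1$, $v_2=3e_2$ and $S_i=v_i+\{0,1\}^2$. Call $(b,t+1)$ *exceptional* if some block $b+v_i$ is unlucky at time $t$. Suppose it is not exceptional, and two of the sets $b+S_i$ contain no wrong block at time $t$. Then $b$ is not wrong at time $t+1$, whatever the adversary does.

So the wrong blocks are dominated by a perturbation of one fixed monotone rule: a site is correct if one of the translates of $S_0\cup S_1$, $S_0\cup S_2$, $S_1\cup S_2$ was entirely correct. These three sets lie in the half-planes $y\le1$, $x\le1$ and $x+y\ge3$, so their convex hulls have no common point. We now use three standard results.

* By Toom's theorem [To] (see also [SST, §1.2]), this convex-hull condition implies stability. There is $p_0\in(0,1)$ such that, with independent exceptions of density $p_0$, each site is wrong with probability at most $1/2$ at all times.
* An increasing event depending on finitely many sites satisfies $\mathbb P_{p^a}\le(\mathbb P_p)^a$ for $a\ge1$ [Gr, Thm. 2.38]. So for $p\le p_0$ the error probability is at most a fixed positive power of $p$.
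* A field of bounded dependence range and density at most $3u$ is dominated by an independent field whose density is at most a constant times a fixed positive power of $u$ [LSS, Thm. 1.3].

Our exceptions have dependence range bounded independently of $n$. Hence every computed value is wrong with probability at most $Cu^\alpha$, for absolute constants $C,\alpha>0$.

Take $n^2$ to be a large multiple of $\xi^{-2}$. By (12), this probability is at most $1/4$. With probabilistic faults, each state is then wrong with probability at most $\varepsilon+\theta/4=1/2-\xi/2$.

Take instead $n^2$ to be a large multiple of $\xi^{-2}\ln(1/\xi)$. Then the probability is at most $\xi/2$. With adversarial faults, each state is wrong with probability at most $\varepsilon+\xi/2=1/2-\xi/2$.

Finally, on $\mathbb Z^3$, let the cell $(z,h)$ apply the same rule to the plane at height $h+1$. Each space-time slice $h+t=\text{const}$ evolves as the planar automaton and meets each cell at most once. Within a slice, combined faults are therefore independent, and the planar bound applies. ∎

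## References

[ES1] W. Evans, L. Schulman, Signal propagation and noisy circuits, *IEEE Trans. Inform. Theory* 45 (1999).

[ES2] W. Evans, L. Schulman, On the maximum tolerable noise of $k$-input gates for reliable computation by formulas, *IEEE Trans. Inform. Theory* 49 (2003).

[Fe] T. Feder, Reliable computation by networks in the presence of noise, *IEEE Trans. Inform. Theory* 35 (1989).

[Fi] H. Finner, A generalization of Hölder's inequality and some probability inequalities, *Ann. Probab.* 20 (1992).

[Gr] G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.

[HW] B. Hajek, T. Weller, On the maximum tolerable noise for reliable computation by formulas, *IEEE Trans. Inform. Theory* 37 (1991).

[LSS] T. Liggett, R. Schonmann, A. Stacey, Domination by product measures, *Ann. Probab.* 25 (1997).

[Mc] M. McCann, *Memory in Media with Manufacturing Faults*, Ph.D. thesis, Princeton, 2007.

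[MMP] A. Makur, E. Mossel, Y. Polyanskiy, Broadcasting on random directed acyclic graphs, arXiv:1811.03946.

[MOO] E. Mossel, R. O'Donnell, K. Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, *Ann. of Math.* 171 (2010).

[MP] M. McCann, N. Pippenger, Fault tolerance in cellular automata at high fault rates, arXiv:0709.0967.

[MS] C. Maes, S. Shlosman, Ergodicity of probabilistic cellular automata: a constructive criterion, *Comm. Math. Phys.* 135 (1991).

[OD] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[Pi] N. Pippenger, Reliable computation by formulas in the presence of noise, *IEEE Trans. Inform. Theory* 34 (1988).

[PW] Y. Polyanskiy, Y. Wu, Strong data-processing inequalities for channels and Bayesian networks, in *Convexity and Concentration*, Springer, 2017.

[Sl] E. Slud, Distribution inequalities for the binomial law, *Ann. Probab.* 5 (1977).

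[SST] J. Swart, R. Szabó, C. Toninelli, Peierls bounds from Toom contours, arXiv:2202.10999.

[SWH] N. Shutty, M. Wootters, P. Hayden, Tight limits on nonlocality from nontrivial communication complexity; a.k.a. reliable computation with asymmetric gate noise, arXiv:1809.09748.

[To] A. Toom, Stable and attractive trajectories in multicomponent systems, in *Multicomponent Random Systems*, Dekker, 1980.

[Un] F. Unger, Noise threshold for universality of 2-input gates, arXiv:0711.0351.

[vN] J. von Neumann, Probabilistic logics and the synthesis of reliable organisms from unreliable components, in *Automata Studies*, Princeton University Press, 1956.
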